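# Abelian covers with arbitrary singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alexeev and Pardini described the abelian covers of a smooth variety that have double crossings in codimension one. Tonini extended this to covers whose fibres have embedding dimension at most two in codimension one. We remove the hypothesis on singularities. Every $S_2$ abelian cover of a smooth variety has building data given by nested floor functions. It is also globally a quotient of an abelian cover that is locally a tower of simple cyclic covers. For local complete intersection covers, in every embedding dimension, we give unique building data indexed by an explicit finite set, local equations, and the Cartier index of the canonical class.

## 1. Introduction

Let $M\neq0$ be a finite abelian group and $G$ the diagonalizable group scheme with character group $M$. An **$M$-cover** of a noetherian scheme $Y$ is a morphism $\pi\colon X=\operatorname{Spec}\mathcal A\to Y$, where $\mathcal A=\bigoplus_{m\in M}\mathcal A_m$ is a graded algebra such that $\mathcal A_0=\mathcal O_Y$, each $\mathcal A_m=\mathcal L_m^{-1}$ is invertible, and each multiplication $\mathcal A_m\otimes\mathcal A_{m'}\to\mathcal A_{m+m'}$ is injective. This multiplication vanishes on an effective Cartier divisor $E(m,m')$, so
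$$\mathcal L_m+\mathcal L_{m'}\sim\mathcal L_{m+m'}+E(m,m').\tag{1}$$

In the **classical setting**, $Y$ is a smooth irreducible variety over an algebraically closed field of characteristic not dividing $|M|$. There, $M$-covers are exactly the $G$-covers of [AP] with $X$ satisfying $S_2$ [AP, Lemma 1.1].

A cover is easily built from data satisfying (1) (see §2), so the content of a structure theorem is a formula for $E$. A cover is **standard** if $E=\sum\varepsilon_\varphi D_\varphi$ with $D_\varphi$ effective, where $\varphi$ runs over the homomorphisms $M\to\mathbb Q/\mathbb Z$ and
$$\varepsilon_\varphi(m,m')=\lfloor\{\varphi(m)\}+\{\varphi(m')\}\rfloor .$$

### Previous results

- Pardini [Pa] proved that normal covers are standard in the classical setting.
- Alexeev and Pardini [AP, Theorem 1.9] treated covers with double crossings in codimension one (g.d.c.). A standard cover is g.d.c. exactly when its Hurwitz divisor has multiplicities at most 1. A g.d.c. cover is standard exactly when the inertia groups of its double divisors are elementary 2-groups. They also computed the Cartier index for standard g.d.c. covers [AP, Proposition 2.8].
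- Tonini [To] has the strongest explicit result that I know. Over a locally factorial base he gives unique, explicit building data when the fibres over codimension-one points have embedding dimension at most two. This includes all g.d.c. covers. For other covers he has an abstract theory in terms of *rays*, the $\mathbb N$-valued symmetric cocycles on $M$, with uniqueness on the smooth locus of his main component. He poses the description of the extremal rays as a problem.
- Iacono [Ia] gave Gorenstein and complete intersection criteria for normal covers. The cone of rays also appears as the group cone of numerical semigroup theory [KO]. Its face dimensions are computed in [GOT], and some faces arising from gluing are described in [Au].

### All covers

Put $n=|M|-1$. Let $\mathbb Z^n$ have basis $[m]$ and coordinates $u_m$, for $m\in M\setminus0$, and set $[0]=0$. Let $\deg\colon\mathbb Z^n\to M$ send $[m]$ to $m$, and let $L$ be its kernel.

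A **floor function** is a function $\mathbb Z^n\to\mathbb Z$ obtained from $0$ and the coordinates by finitely many of the following operations:

- addition;
- $F\mapsto\lfloor F/r\rfloor$, allowed when the *denominator* $r\ge1$ divides every value of $F$ on $L$.

Its **depth** is the least nesting depth of floors in such an expression. By induction, $F$ is superadditive, $F\ge0$ on $\mathbb N^n$, and $F(u+\ell)=F(u)+F(\ell)$ for $\ell\in L$. Hence
$$\varepsilon_F(\deg u,\deg u')=F(u+u')-F(u)-F(u')$$
is a well-defined ray. Floor functions of depth at most one give exactly the sums of the $\varepsilon_\varphi$.

A **tower** over a ring $R$ is an algebra
$$R[z_1,\dots,z_k]\Big/\Big(z_i^{r_i}-f_i\prod_{j<i}z_j^{b_{ij}}\Big)_{1\le i\le k},\qquad f_i\in R .$$
It is a relative complete intersection.

**Theorem A.** *Let $Y$ be an integral, locally factorial noetherian scheme and $X\to Y$ any $M$-cover.*

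1. *There are prime divisors $D_i$ and floor functions $F_i$, with all denominators equal to $|M|$, such that $E=\sum\varepsilon_{F_i}D_i$. In fact the rays on $M$ are exactly the $\varepsilon_F$.*
2. *There are a finite abelian group $M'\supset M$, of order dividing a power of $|M|$, and an $M'$-cover $X'\to Y$ that is Zariski-locally a tower, such that $X$ is the quotient of $X'$ by the group dual to $M'/M$.*
3. *The depth in part 1 cannot be bounded independently of $M$. For each integer $p\ge2$, the $\mathbb Z/2p$-cover $x^p=y^p$, $xy=t$ of the $t$-line requires depth at least $p$.*

Thus, in the classical setting, every $S_2$ abelian cover is the quotient of a local complete intersection (lci) abelian cover by a tame finite abelian group. As in [AP], covers may be reducible.

For example, the non-standard node $x^2=y^2$, $xy=t$ is a quotient of the tower $z_1^2=t$, $z_2^4=z_3^4=z_1$, via $x=z_2z_3^3$ and $y=z_2^3z_3$.

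### Complete intersection covers

**Gluing presentations** of commutative monoids are defined recursively, following Delorme [De]. One generator with no relations is a gluing presentation. The disjoint union of two gluing presentations, together with one relation $d'=d''$ between a nonzero element of each, is again one. The common value of $d'$ and $d''$ is a *gluing element*. A monoid with such a presentation is a *gluing monoid*. Its group has rank one and may have torsion.

Let $S$ be a gluing monoid and $0\ne t\in S$. Each class $m$ of the finite group $M_{S,t}=S^{\rm gp}/\mathbb Zt$ contains a unique element $w_m\in S\setminus(t+S)$. Define a ray by
$$w_m+w_{m'}=w_{m+m'}+\varepsilon_{S,t}(m,m')\,t.\tag{2}$$

A **type** is a triple $\tau=(S,t,\varphi_\tau)$ such that $S$ has a gluing presentation with no gluing element in $t+S$, and $\varphi_\tau$ is a surjection from $M$ onto $M_\tau:=M_{S,t}\neq0$. Let $\varepsilon_\tau$ be the pullback of $\varepsilon_{S,t}$ to $M$. We identify types with the same ray; there are finitely many (Lemma 7).

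The types with $S=\mathbb N$ are Pardini's pairs $(H,\psi)$. The equations $x_1^2=\dots=x_h^2$, $x_1x_2=t$ give a type with $|M_\tau|=2^h$ whose fibre has embedding dimension $h$. For $h\ge3$ it lies outside Tonini's list.

A set $\Sigma$ of types is **compatible** if the monoid $S\big(\sum_{\tau\in\Sigma}\varepsilon_\tau\big)$ defined in §2 is a gluing monoid.

**Theorem B.** *Let $X\to Y$ be an $M$-cover of any noetherian scheme, and let $y\in Y$. The following are equivalent.*

**(a)** *The fibre $X_y$ is lci.*

**(b)** *Near $y$ one has $E=\sum_\tau\varepsilon_\tau D_\tau$, where the $D_\tau$ are effective Cartier divisors and $\{\tau:y\in D_\tau\}$ is compatible.*

**(c)** *The stalk $\mathcal A_y$ is obtained from a graded subalgebra $A^\circ$ defining a torsor by successively adjoining blocks of homogeneous variables. The equations of a block are*
$$x^{d'}=u\,x^{d''}\ \text{ for each relation of a gluing presentation},\qquad x^{\alpha}=c\,x^\beta .$$
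*Here $x^\alpha\neq1$ is a monomial in the block and $x^\beta$ is a monomial in earlier blocks. The coefficients are homogeneous elements of $A^\circ$, and the coefficients $u$ are units.*

*When these hold, the equation $E=\sum\varepsilon_\tau D_\tau$ has only one solution in effective Cartier divisors near $y$. It has a unique global solution if all fibres are lci, or if $Y$ is locally factorial and $X$ is lci in codimension one.*

For a type with generators $g_i$ and gluing elements $d_j$, put $w_\tau=t+\sum d_j-\sum g_i$. Let $s_\tau$ be its class in $M_\tau$, and define $\kappa_\tau\in\mathbb Q$ by $w_\tau=\kappa_\tau t$ in $S^{\rm gp}\otimes\mathbb Q$. For Pardini's types, $\kappa_\tau=1-1/|H|$.

**Theorem C.** *In the classical setting, let $X$ be lci in codimension one, and put $D=\sum\kappa_\tau D_\tau$.*

1. *$X$ is normal if and only if all multiplicities of $D$ are $<1$. It is g.d.c. if and only if they are all $\le1$.*
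2. *$K_X\sim_{\mathbb Q}\pi^*(K_Y+D)$. The Cartier index of $K_X$ at a point over a closed point $y$ is the order of $(s_\tau)$ in the cokernel of $M\to\bigoplus_{\tau:\,y\in D_\tau}M_\tau$.*

To my knowledge these three theorems are new. Theorem A produces all rays but does not decide which are extremal. Theorem B and Tonini's classification both contain the g.d.c. case, and neither contains the other. I do not treat the non-flat covers of non-normal bases in [AP, §1.5].

## 2. Cocycles

Let $P$ be a cancellative commutative monoid that is *sharp*, meaning that it has no nonzero units. A **cocycle** is a symmetric map $\varepsilon\colon M\times M\to P$ with $\varepsilon(0,m)=0$ and
$$\varepsilon(m,m')+\varepsilon(m+m',m'')=\varepsilon(m',m'')+\varepsilon(m,m'+m'').\tag{3}$$
It makes $P\times M$ a cancellative monoid, with
$$(p,m)+(p',m')=(p+p'+\varepsilon(m,m'),\,m+m').$$
The function $E$ of a cover is a cocycle. A **ray** is a cocycle with $P=\mathbb N$.

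Put $M_0(\varepsilon)=\{m:\varepsilon(m,-m)=0\}$. For $m\in M_0$, identity (3) applied to $(-m,m,m')$ gives $\varepsilon(m,m')=0$ for all $m'$. Applying (3) again shows that $M_0$ is a subgroup and that $\varepsilon$ descends to $M/M_0$. Call $\varepsilon$ **pointed** if $M_0=0$.

For a ray, summing (3) over $m''$ gives
$$\varepsilon(m,m')=v(m)+v(m')-v(m+m'),\qquad v(m)=\frac1{|M|}\sum_{m'}\varepsilon(m,m').$$
The first equation determines $v$, the **weight** of $\varepsilon$. It is subadditive, it is additive modulo $\mathbb Z$, and it vanishes exactly on $M_0$.

Let $S(\varepsilon)$ be the monoid $\mathbb N\times(M/M_0)$ defined by the descended ray, and put $t=(1,0)$. The function $\operatorname{wt}(a,m)=a+v(m)$ is additive and is positive on nonzero elements. Any two nonzero elements have a common positive multiple.

A gluing monoid is cancellative and has a positive additive weight. Indeed, if $S$ is glued from $S'$ and $S''$ at $d$, its elements have the form $w'+w''+jd$ with $w'\notin d+S'$ and $w''\notin d+S''$. By induction these expressions are distinct in the group, and the weights of $S'$ and $S''$ can be rescaled to agree on $d$. In particular (2) makes sense, and $S(\varepsilon_{S,t})=S$.

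**Divisors.** Suppose that $Y$ is integral and locally factorial, with function field $K$. For each prime divisor $\Delta$, the multiplicity of $E$ along $\Delta$ is a ray; call its weight $v_\Delta$. For homogeneous $b\neq0$ in $\mathcal A\otimes K$, put $\operatorname{div}b=\frac1{|M|}\operatorname{div}(b^{|M|})$. By uniqueness of weights, an element $b$ of degree $m$ generates $\mathcal A_m$ on an open set exactly when, on that set,
$$\operatorname{div}b=\sum_\Delta v_\Delta(m)\Delta .\tag{4}$$

**From data to covers.** Let $Y$ be integral, and let a cocycle $E$ and line bundles $\mathcal L_m=\mathcal O(B_m)$, with $B_0=0$, satisfy (1). Then $E(m,m')+B_{m+m'}-B_m-B_{m'}$ is a symmetric cocycle of principal divisors. Since $\operatorname{Ext}^1(M,-)$ is right exact, it lifts to a symmetric cocycle $c$ with values in $K^*$. The algebra $\bigoplus\mathcal O(-B_m)e_m$, with $e_me_{m'}=c(m,m')e_{m+m'}$, is a cover with the given data. Two covers with the same data differ by a cocycle of global units.

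## 3. Every ray comes from a floor function

**Proposition 1.** *Let $q\ge2$ and $qM=0$. Every ray on $M$ equals $\varepsilon_F$ for a floor function $F$ with all denominators equal to $q$.*

Applied along each prime divisor, this proves Theorem A(1).

The idea comes from the cutting-plane theory of Chvátal [Ch] and Blair–Jeroslow [BJ]. The latter express value functions of integer programs by roundings and maxima. Here maxima must be avoided and denominators controlled; compare [GVW] for the second point. Step 1 adapts the symmetric semigroups of Rosales, García-Sánchez and Swanson [Sw]. Step 3 is a form of the Edmonds–Giles integrality principle [EG].

*Proof.* A homomorphism $\varphi\colon M\to M_1$ induces the map $[m]\mapsto[\varphi(m)]$. Floor functions pull back along it to floor functions with the same denominators, compatibly with their rays. We may therefore replace our ray by any ray of which it is a pullback, on any group killed by $q$. In particular, we may assume that it is nonzero and pointed. Let $v$ be its weight.

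**Step 1. We may also assume that, for some $s\in M$,**
$$v(m)+v(s-m)=v(s)\quad\text{for all }m.\tag{5}$$

Put $S=S(\varepsilon)$, $\Lambda=S^{\rm gp}$ and $\Lambda_1=\Lambda\times\mathbb Z/q$. Extend $\operatorname{wt}$ by zero on $\mathbb Z/q$, and write $\operatorname{wt}(\Lambda_1)=\frac1e\mathbb Z$. Choose $f\in\Lambda\times\{1\}$ with $e\operatorname{wt}f$ odd and $\operatorname{wt}f>2\max v$. Set
$$S_1=S\cup\{u\in\Lambda_1:\operatorname{wt}u>\tfrac12\operatorname{wt}f,\ f-u\notin S\}.$$

The second set is stable under adding elements of $S$, and it contains every element of weight greater than $\operatorname{wt}f$. So $S_1$ is a monoid, and its nonzero elements have positive weight. Every element of $\Lambda$ of weight at least $\max v$ lies in $S$, so $S_1\cap\Lambda=S$.

For each $u\in\Lambda_1$, exactly one of $u$ and $f-u$ lies in $S_1$. To see this, note that no element has weight $\frac12\operatorname{wt}f$, so we may assume $\operatorname{wt}u<\frac12\operatorname{wt}f$. If $u\notin S$, then $u\notin S_1$ and $f-u\in S_1$. If $u\in S$, then $f-u$ lies neither in $\Lambda$ nor in the second set.

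For $m\in M_1=\Lambda_1/\mathbb Zt=M\times\mathbb Z/q$, let $w_m$ be the element of least weight of $S_1$ in the class $m$. Formula (2) defines a pointed ray on $M_1$ that extends $\varepsilon$ and has weight $m\mapsto\operatorname{wt}w_m$. Let $s$ be the class of $f$. The symmetry just proved gives $w_{s-m}=f+t-w_m$, which implies (5). Replace $M$ by $M_1$.

**Step 2. An auxiliary function.** Let $L^\vee$ be the lattice of rational linear forms on $\mathbb Z^n$ that are integral on $L$. Let $\mathcal C\subset L^\vee$ consist of the forms with nonnegative coefficients. For $\lambda\in\mathcal C$ put
$$\gamma(\lambda)=\min\{F([s]):F\text{ is a floor function with denominators }q,\ F|_L=\lambda|_L\}.$$
Since $q\mathbb Z^n\subset L$, the form $q\lambda$ has integer coefficients, so $F=\lfloor q\lambda/q\rfloor$ is a candidate. Thus $\gamma(\lambda)$ is an integer with $0\le\gamma(\lambda)\le\lambda([s])$.

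Adding floor functions shows that $\gamma$ is subadditive. The operation $F\mapsto\lfloor F/q\rfloor$ shows that $q\gamma(\lambda)\le\gamma(q\lambda)$. Hence $\gamma(q^a\lambda)=q^a\gamma(\lambda)$ for all $a$. For $0\le k\le q^a$ we get
$$q^a\gamma(\lambda)\le\gamma(k\lambda)+(q^a-k)\gamma(\lambda).$$
So $\gamma$ is homogeneous: $\gamma(k\lambda)=k\gamma(\lambda)$ for all $k\in\mathbb N$.

The form $\lambda_0=\sum v(m)u_m$ lies in $\mathcal C$, and all its coefficients are positive.

**Step 3. There is $\ell\in L$ with $\lambda(\ell)\le\gamma(\lambda)$ for all $\lambda\in\mathcal C$, and with equality for $\lambda_0$.**

Consider pairs $(\delta,\mu)$ of two kinds. Either $(\delta,\mu)=(\gamma,\lambda_0)$, or $\delta\colon L^\vee\to\mathbb Z$ is subadditive and homogeneous and $\mu\in L^\vee$ is arbitrary. For $\lambda\in L^\vee$ define
$$\delta_\mu(\lambda)=\lim_{k\to\infty}\big(\delta(\lambda+k\mu)-k\delta(\mu)\big).$$
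The terms are defined for large $k$ and form a nonincreasing sequence of integers. The terms for $\lambda$ and $-\lambda$ have nonnegative sum, so both sequences stabilize.

The function $\delta_\mu\colon L^\vee\to\mathbb Z$ is subadditive and homogeneous. It satisfies $\delta_\mu\le\delta$ on the domain of $\delta$, and $\delta_\mu(\pm\mu)=\pm\delta(\mu)$. Moreover, if $\delta(\nu)+\delta(-\nu)=0$, then $\delta_\mu(\pm\nu)=\delta(\pm\nu)$, because $\delta_\mu(\nu)+\delta_\mu(-\nu)\ge0$.

Apply this operation first with $\mu=\lambda_0$, and then with $\mu$ running through a basis of $L^\vee$. The result is subadditive and is odd on a basis, so it is additive. It is at most $\gamma$ on $\mathcal C$, with equality at $\lambda_0$. It is evaluation at the required $\ell\in L$.

**Step 4. Conclusion.** Taking for $\lambda$ the coordinate forms shows that $u=[s]-\ell$ lies in $\mathbb N^n$. Since $\deg u=s$, subadditivity of $v$ gives $\lambda_0(u)\ge v(s)=\lambda_0([s])$. Hence $\gamma(\lambda_0)=\lambda_0(\ell)\le0$.

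So there is a floor function $F$ with denominators $q$ such that $F|_L=\lambda_0|_L$ and $F([s])=0$. The weight of $\varepsilon_F$ is given by $v_F(\deg u)=\lambda_0(u)-F(u)$. Therefore $v_F\le v$ and $v_F(s)=v(s)$. By (5),
$$v(s)=v_F(s)\le v_F(m)+v_F(s-m)\le v(m)+v(s-m)=v(s).$$
Thus $v_F=v$. ∎

## 4. Proof of Theorem A(2) and A(3)

Consider a tower
$$T=\mathbb Z[t][z_1,\dots,z_k]\Big/\Big(z_i^q-t^{c_i}\prod_{j<i}z_j^{b_{ij}}\Big).\tag{6}$$
It is graded by the group $Q=\mathbb Z^k/\langle qe_i-\sum_j b_{ij}e_j\rangle$, of order $q^k$. The monomials $z^\rho$ with $0\le\rho_j<q$ form a basis over $\mathbb Z[t]$, with one in each degree. A product of two of them is a power of $t$ times a third. These exponents of $t$ form a ray $\varepsilon_T$ on $Q$.

**Lemma 2.** *If $F$ has all denominators equal to $q$, then $\varepsilon_F$ is the pullback of some $\varepsilon_T$ along a homomorphism $M\to Q$.*

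*Proof.* List the floors occurring in $F$ from the outside in. Then
$$F=\lambda_0+\sum_ic_iF_i,\qquad F_j=\lfloor H_j/q\rfloor,\qquad H_j=\lambda_j+\sum_{i>j}b_{ij}F_i,$$
where the $\lambda_j$ are linear forms and all coefficients are in $\mathbb N$. Use these $c_i$ and $b_{ij}$ in (6).

The $z_j$ are units of $T[1/t]$. Raise the $i$-th relation to the power $F_i(u)$ and multiply over $i$. This gives
$$t^{\lambda_0(u)}\prod_jz_j^{\lambda_j(u)}=t^{F(u)}\prod_jz_j^{H_j(u)-qF_j(u)} .$$
The exponents $H_j(u)-qF_j(u)$ lie in $[0,q)$ and depend only on $m=\deg u$. Call this exponent vector $\rho(m)$. The left side is multiplicative in $u$, so
$$z^{\rho(m)}z^{\rho(m')}=t^{\varepsilon_F(m,m')}z^{\rho(m+m')}.$$
The required homomorphism sends $m$ to the degree of $z^{\rho(m)}$. ∎

*Proof of Theorem A(2).* We globalize by a variant of Kawamata's covering trick [Ka].

Let $D_i$ be the finitely many prime divisors occurring in $E$. By Proposition 1 and Lemma 2, we have $v_{D_i}=v_i\circ\varphi_i$, where $v_i$ is the weight of a tower $T_i$ with group $Q_i$ and $\varphi_i\colon M\to Q_i$ is a homomorphism. Choose a power $N>1$ of $|M|$ that kills every $Q_i$. Then $Nv_i$ takes integer values.

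Given $i$, $g\in Q_i$ and $y\in Y$, let $f$ be a local equation of $Nv_i(g)D_i$ at $y$. Then
$$\operatorname{div}f\equiv Nv_i(g)D_i+C\pmod{N\operatorname{Div}Y}$$
for an effective divisor $C$ not containing $y$. By quasi-compactness we can choose finitely many such quadruples $(i_j,g_j,f_j,C_j)$, $j\in J$, with the following property.

$(*)$ For all $y$, $i$ and $g\in Q_i$, there is $j$ with $(i_j,g_j)=(i,g)$ and $y\notin C_j$.

Put $M'=M\oplus(\mathbb Z/N)^J$, and define
$$\varphi_i'(m,a)=\varphi_i(m)+\sum_{j:\,i_j=i}a_jg_j,\qquad V(m,a)=\sum_iv_i(\varphi'_i(m,a))D_i+\sum_j\Big\{\frac{a_j}N\Big\}C_j .$$

The algebra $B=(\mathcal A\otimes K)[\xi_j]/(\xi_j^N-f_j)$ is $M'$-graded with one-dimensional pieces, and its nonzero homogeneous elements are units. Every such element $b$ satisfies
$$\operatorname{div}b\equiv V(\deg b)\pmod{\operatorname{Div}Y}.$$
Indeed, both sides are additive modulo $\operatorname{Div}Y$. They agree on $\mathcal A\otimes K$ by (4), and on the $\xi_j$ by construction.

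For $\mu\in M'$, let $\mathcal A'_\mu$ be the sheaf of elements $b\in B_\mu$ with $b=0$ or $\operatorname{div}b\ge V(\mu)$. It is invertible because $Y$ is locally factorial, and its local generators have divisor $V(\mu)$. Since $V$ is subadditive, $\mathcal A'=\bigoplus\mathcal A'_\mu$ defines an $M'$-cover $X'$. By (4), $\mathcal A'_m=\mathcal A_m$ for $m\in M$. So $X$ is the stated quotient of $X'$.

It remains to find equations near a point $y$. Consider the homomorphism
$$\Phi\colon M'\to\bigoplus_iQ_i\ \oplus\bigoplus_{j:\,y\in C_j}\mathbb Z/N$$
given by the $\varphi_i'$ and the coordinates $a_j$. By $(*)$ its image contains $\bigoplus Q_i$, so it is surjective.

Take a small affine neighbourhood $\operatorname{Spec}R$ of $y$. Specialize $t$ in $T_i$ to an equation of $D_i$, and let $h_j$ be an equation of $C_j$. Let $T$ be the tensor product of these towers and of the algebras $R[z]/(z^N-h_j)$ for $y\in C_j$. Then $T$ is a tower, and its basis monomial of degree $\Phi(\mu)$ has divisor $V(\mu)$.

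The function $V$ vanishes on $\ker\Phi$ near $y$. So $A^\circ=\bigoplus_{\mu\in\ker\Phi}\mathcal A'_\mu$ is generated by homogeneous units. Splitting $\ker\Phi$ into cyclic groups presents $A^\circ$ by equations $\eta_l^{d_l}=\text{unit}$.

For each variable $z$ of $T$, lift its degree to some $\mu\in M'$ and choose a generator $\tilde z$ of $\mathcal A'_\mu$. Corresponding monomials in the $z$ and the $\tilde z$ have equal divisors. This has two consequences.

- The basis monomials of $T$ give a basis of $\mathcal A'$ over $A^\circ$.
- The $\tilde z$ satisfy the equations of $T$ up to homogeneous units of $A^\circ$.

Each such unit is a unit of $R$ times a monomial in the $\eta_l$. Hence $\mathcal A'$ is a quotient of a tower of the same rank, and so it equals that tower. ∎

*Proof of Theorem A(3).* We adapt the triangle example of [Ch]. The cover has weight $v(j)=|j|/2$ for $|j|\le p$. Suppose its ray is $\varepsilon_F$.

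We may assume that $F([m])=0$ for all $m$. Indeed, $F^\flat=F-\sum F([m])u_m$ has the same ray, and it is a floor function of no greater depth. This follows by induction from
$$\lfloor H/r\rfloor^\flat=\Big\lfloor\Big(H^\flat+\sum_m\big(H([m])\bmod r\big)u_m\Big)\Big/r\Big\rfloor .$$
With this normalization, $F(u)=\sum v(m)u_m-v(\deg u)$.

Restrict floor functions to the points
$$u=p[1]+\alpha\,p([-1]-[1])+\beta([1]+[-1]),\qquad(\alpha,\beta)\in\mathbb Z^2 .$$
These lie in one coset of $L$. So each floor function restricts to an affine function $g=a\alpha+b\beta+c$ with integer coefficients, nonnegative at $(0,0)$ and $(1,0)$. The function $F$ restricts to $\beta$.

We claim that if the depth is at most $d$, where $d\le p$, then $g\ge0$ at $P_d=(\frac12,\frac{d-p}2)$. For $d=0$ this holds because $P_0$ corresponds to $u=0$.

For the inductive step it suffices to treat $\lfloor H/r\rfloor$, with $H$ of depth at most $d<p$. Its restriction $g$ differs from that of $H/r$ by a constant in $(-1,0]$. So $g(P_d)>-1$, and since $g(P_d)\in\frac12\mathbb Z$ we get $g(P_d)\ge-\frac12$. If $b\ge1$, it follows that $g(P_{d+1})\ge0$. If $b\le0$, then $g(P_{d+1})\ge g(\frac12,0)\ge0$. This proves the claim.

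Since $\beta<0$ at $P_d$ for $d<p$, the depth of $F$ is at least $p$. ∎

## 5. Proof of Theorem B

For a cocycle $\varepsilon$, let $Z=Z(\varepsilon)\subset M\times M$ be its zero set. For a field $k$, let $k[Z]$ be the algebra with basis $(e_m)_{m\in M}$ in which $e_me_{m'}=e_{m+m'}$ if $(m,m')\in Z$, and $e_me_{m'}=0$ otherwise. Write $\bar Z$ for the zero set of the descended cocycle on $M/M_0$.

We use two standard facts [BH, §2.3]. The complete intersection property is unaffected by dividing by a nonzerodivisor. For a flat local homomorphism, the target is a complete intersection if and only if the source and the closed fibre are (Avramov).

**Lemma 3.** *The algebra $k[Z]$ is lci if and only if $k[\bar Z]$ is. If $\varepsilon$ is the germ of $E$ at $y$ and $k=k(y)$, both conditions are equivalent to $X_y$ being lci.*

*Proof.* We may extend $k$ to its algebraic closure. The algebra $k[Z]$ is free over the lci algebra $k[M_0]$. The group $G(k)$ permutes the points of $\operatorname{Spec}k[M_0]$ transitively, so all the fibres are isomorphic to $k[\bar Z]$. This proves the first claim.

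Choose a homogeneous basis $e_m$ of $\mathcal A_y$ with $e_0=1$. The structure constants are nonzerodivisors. After inverting them, $[m]\mapsto e_m$ defines a homomorphism from $\mathbb Z^n$ to the units. Consider the sublattice spanned by the vectors $[m]+[m']-[m+m']$ with $(m,m')\in Z$. It maps into $\mathcal O_{Y,y}^*$, and hence to $k^*$. Extend this character to $\mathbb Z^n$ and use it to rescale the $e_m$. This identifies the geometric fibre with $\operatorname{Spec}k[Z]$. ∎

The next lemma is a form of the parametric reduction of [CD]. Lemma 5 is the rank-one case of the known gluing theorem [De, MT]; we include its proof.

**Lemma 4.** *Take a finite list of polynomials, each a nonconstant monomial or a difference of two nonconstant monomials. Partition the variables into as few blocks as possible, subject to the condition that a sublist consists of gluing presentations of the blocks. For a block $J$, let $p_J$ be the point with coordinates $1$ on $J$ and $0$ elsewhere. Then the sublist vanishes at every $p_J$, and every other member of the list is nonzero at no more than one $p_J$.*

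*Proof.* A member is nonzero at $p_J$ exactly when precisely one of its terms is supported in $J$. If this happened for two blocks, that member would glue them into one. ∎

Note that if there are $l$ variables and $r$ blocks, the sublist has $l-r$ members.

**Lemma 5.** *Let $\varepsilon$ be a ray and $S=S(\varepsilon)$. Any presentation of $S$ with $l$ nonzero generators and $l-1$ relations is a gluing presentation. The algebra $k[\bar Z]$ is a complete intersection if and only if $S$ is a gluing monoid.*

*Proof.* Apply Lemma 4 to the relations, and suppose $r\ge2$. Any two generators have a common multiple, so no $p_J$ satisfies all the relations. Hence there are at least $(l-r)+r$ relations, a contradiction. So $r=1$, which proves the first claim.

Next, $k[\bar Z]=k[S]/(t)$, the element $t$ is a nonzerodivisor, and $k[S]$ is positively graded of dimension one. By the graded Nakayama lemma, $k[\bar Z]$ is a complete intersection exactly when $k[S]$, on $l$ monomial generators, is defined by $l-1$ of its binomial relations. ∎

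For $u\in\mathbb N^n$, define $\varepsilon(u)\in P$ by the equation $\sum u_m(0,m)=(\varepsilon(u),\deg u)$ in $P\times M$. We need two observations.

- $\varepsilon(u)$ is a sum of values of $\varepsilon$ at pairs that depend only on $u$. So if $\varepsilon(u)=0$ and $\varepsilon'$ vanishes on $Z(\varepsilon)$, then $\varepsilon'(u)=0$.
- The rule $u-[\deg u]\mapsto\varepsilon(u)$ extends to a homomorphism $L\to P^{\rm gp}$. It is the restriction of the homomorphism $\mathbb Z^n\to(P\times M)^{\rm gp}$.

**Proposition 6.** *Let $\varepsilon$ be a pointed $P$-valued cocycle such that $k[Z]$ is a complete intersection. Then the rays vanishing on $Z$ form a free monoid whose basis $\varepsilon_1,\dots,\varepsilon_h$ consists of rays of types. Moreover $\varepsilon=\sum\varepsilon_jp_j$ for unique elements $p_j\in P$, and these are nonzero.*

*Proof.* **Step 1. Equations.** The values of $\varepsilon$ generate a finitely generated sharp cancellative monoid. Such a monoid has a homomorphism to $\mathbb N$ that is positive on nonzero elements. So some ray has zero set $Z$; let $v$ be its weight.

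Let $I$ be the kernel of the map $k[x_m:m\ne0]\to k[Z]$, $x_m\mapsto e_m$. It is spanned by the monomials $x^a$ with $\varepsilon(a)\neq0$ and the binomials $x^a-x^{[\deg a]}$ with $\varepsilon(a)=0$. These are homogeneous for the positive weights $\operatorname{wt}x_m=v(m)$. Hence $n$ of them generate $I$. Writing $b_i=[\deg a_i]$ for every $i$, we list these generators as
$$x^{a_i}\quad(1\le i\le h),\qquad x^{a_i}-x^{b_i}\quad(h<i\le n).\tag{7}$$
For $i>h$, the vectors $a_i$ and $b_i$ are distinct and have equal weight, so both are nonzero.

**Step 2. Rewriting.** For $u\in\mathbb N^n$, call $a_i+u\leftrightarrow b_i+u$ a *move* if $i>h$. Call $a_i+u\to b_i+u$ a *reduction* if $i\le h$.

The quotient by (7) has a basis indexed by those classes of $\mathbb N^n$ under moves to which no reduction applies. So if $\varepsilon(u)=0$, moves connect $u$ to $[\deg u]$. If $\varepsilon(u)\ne0$, a reduction applies to $u$ after some moves. Moves preserve weight, and reductions lower it by at least 1. Therefore every $u$ can be brought to $[\deg u]$ by moves and reductions. This has the following consequence.

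(P) Let $A$ be an algebra that is free over a ring $B$ with basis $1$ and $(x_m)_{m\neq0}$. Suppose that $x^{a_i}=c_ix^{b_i}$ for all $i$, where $c_i\in B$ and $c_i$ is a unit for $i>h$. Then these $n$ equations present $A$ over $B$.

Indeed, the algebra they define is spanned by $1$ and the $x_m$.

**Step 3. The basis.** By Step 2, each $u-[\deg u]$ is an integer combination of the vectors $a_i-b_i$. The coefficients with $i\le h$ are nonnegative, and they vanish if $\varepsilon(u)=0$. The vectors $u-[\deg u]$ generate $L$, which has rank $n$. So the $a_i-b_i$ form a basis of $L$.

For $j\le h$, let $\varepsilon_j(m,m')$ be the coefficient of $a_j-b_j$ in $[m]+[m']-[m+m']$. This is a ray vanishing on $Z$, and $\varepsilon_j(a_i)=\delta_{ij}$. By the two observations above, every cocycle $\varepsilon'$ vanishing on $Z$ satisfies
$$\varepsilon'=\sum_{j\le h}\varepsilon_j\cdot\varepsilon'(a_j),\tag{8}$$
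and the coefficients are unique. It remains to show that each $\varepsilon_j$ is the ray of a type.

**Step 4. Identification.** Let $Z_j$ be the zero set of $\varepsilon_j$. Apply (P) with $c_j=0$ and all other $c_i=1$. It shows that $k[Z_j]$ is lci. By (8), the rays vanishing on $Z_j$ are the multiples of $\varepsilon_j$. Using Lemma 3, replace $(M,\varepsilon)$ by $(M/M_0(\varepsilon_j),\varepsilon_j)$ and repeat Steps 1–3. We are then in the case $h=1$, $\varepsilon=\varepsilon_1$.

Take $u\in\mathbb N^n\setminus0$ of degree zero and rewrite it to $0$. No move produces $0$, so the last step is a reduction. Hence $b_1=0$.

Now apply (P) to $k[S(\varepsilon)]$ over $k[t]$. The first equation is $x^{a_1}=t$, and it eliminates $t$. So $S(\varepsilon)$ has $n$ generators and the $n-1$ relations $a_i=b_i$ for $i\ge2$. By Lemma 5 this is a gluing presentation. Its gluing elements are the $(0,\deg a_i)$, which are not in $t+S(\varepsilon)$. Thus $\varepsilon$ is the ray of a type. ∎

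**Lemma 7.** *If $\tau$ is a type and a ray $\varepsilon'$ vanishes on $Z(\varepsilon_\tau)$, then $\varepsilon'\in\mathbb N\varepsilon_\tau$. In particular a type is determined by its zero set, so there are finitely many types.*

*Proof.* The ray $\varepsilon'$ descends to $M_\tau$, so we may assume $M=M_\tau$. No generator of the gluing presentation lies in $t+S$. If there is one generator, this holds because $M_\tau\ne0$. Otherwise it holds because every generator is a summand of a gluing element.

Send each generator, of class $m$, to $(0,m)$ in the monoid $\mathbb N\times M$ of $\varepsilon'$. By the first observation above, any sum of generators equal to some $w_m$ is sent to $(0,m)$. Every gluing element is some $w_m$, so the relations are respected and we obtain a homomorphism on $S$. It sends $t$ to $(c,0)$ for some $c\in\mathbb N$. Applying it to (2) gives $\varepsilon'=c\,\varepsilon_\tau$. ∎

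*Proof of Theorem B.* Let $P$ be the monoid of germs of effective Cartier divisors at $y$. Let $\varepsilon$ be the germ of $E$, with zero set $Z$, and let $k=k(y)$.

**(a) ⇔ (b).** Whenever $\varepsilon=\sum\varepsilon_\tau D_\tau$, the set $Z$ is also the zero set of $\sum_{y\in D_\tau}\varepsilon_\tau$. By Lemmas 3 and 5, compatibility of $\{\tau:y\in D_\tau\}$ is then equivalent to (a). If (a) holds, such a decomposition exists by Lemma 3 and Proposition 6, applied on $M/M_0$.

**Uniqueness.** Assume (a), and take any decomposition $\varepsilon=\sum\varepsilon_\tau D_\tau$. If $y\in D_\tau$, then $\varepsilon_\tau$ vanishes on $Z$, so $\varepsilon_\tau=\sum n_j\varepsilon_j$. Any $\varepsilon_j$ with $n_j>0$ vanishes on $Z(\varepsilon_\tau)$, so Lemma 7 gives $\varepsilon_\tau=\varepsilon_j$. The coefficients are then determined by Proposition 6.

If all fibres are lci, the local solutions glue by uniqueness. If $Y$ is locally factorial and $X$ is lci in codimension one, apply the local result at the generic point of each prime divisor.

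**(a) ⇒ (c).** The subalgebra $A^\circ=\bigoplus_{m\in M_0}\mathcal A_{m,y}$ defines a torsor. Choose a generator $x_m$ of a graded piece above each nonzero $m\in M/M_0$. Then (P) presents $\mathcal A_y$ over $A^\circ$ by the equations $x^{a_i}=c_ix^{b_i}$, with homogeneous coefficients $c_i$.

Apply Lemma 4 to the list (7), and let $r$ be the number of blocks. The only common zero of (7) is the origin. So the $r$ members outside the sublist correspond bijectively to the blocks, and the member for $J$ has a term $x^{\alpha_J}$ supported in $J$. Since $c_i$ is a unit for $i>h$, the corresponding equation can be written $x^{\alpha_J}=c_Jx^{\beta_J}$.

Draw an arrow $J\to J'$ if $x^{\beta_J}$ involves a variable of $J'$. Suppose there is a directed cycle, possibly a loop. Set to $0$ the variables of all blocks from which a cycle can be reached, and set the others to $1$. This point satisfies all the equations $x^{a_i}=x^{b_i}$. But by (P) these equations present the group algebra $k[M/M_0]$, in which every $x_m$ is a unit. This is a contradiction. So the blocks can be ordered as required in (c).

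**(c) ⇒ (a).** The algebra $A^\circ$ has equations $\eta_l^{d_l}=\text{unit}$. So the finite scheme $X_y$ is defined by as many equations as variables. ∎

## 6. Proof of Theorem C

For a type $\tau$, the local algebra $k[S]/(t)$ is a complete intersection, hence Gorenstein. So one of the elements $w_m$, call it $w$, has all the others as summands. The Koszul complex gives the identity
$$\Big(\sum_m\chi^{w_m}\Big)\prod_i(1-\chi^{g_i})=(1-\chi^t)\prod_j(1-\chi^{d_j})\quad\text{in }\mathbb Z[S^{\rm gp}].$$
Comparing the terms of highest weight gives $w=w_\tau$.

Fix a prime divisor $\Delta$, with ray $\varepsilon=\sum n_\tau\varepsilon_\tau$ and weight $v$. Then $M_0(\varepsilon)=\bigcap_{n_\tau>0}\ker\varphi_\tau$. The algebra $k[\bar Z]$ is Gorenstein, so there is $s\in M$ with $\varepsilon(m,s-m)=0$ for all $m$. The same vanishing holds for each $\varepsilon_\tau$ with $n_\tau>0$. Hence
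$$\varphi_\tau(s)=s_\tau\ \text{ if }n_\tau>0,\qquad \kappa:=\operatorname{mult}_\Delta D=v(s)=\max v.\tag{9}$$

**Part 1.** Near a general point of $\Delta$, with local equation $t$, the structure constants are units times $t^{\varepsilon(m,m')}$. The units define a $G$-torsor, so they can be removed étale-locally. Thus $X$ is étale-locally a product of $\operatorname{Spec}k[S]$ and a smooth variety, where $S=S(\varepsilon)$.

Every element of $S^{\rm gp}$ of weight greater than $\kappa-1$ lies in $S$. The element $(-1,s)$ has weight $\kappa-1$ and does not lie in $S$. There are three cases.

- If $\kappa<1$, then $S$ contains all elements of nonnegative weight. Since $S$ is sharp, $S\cong\mathbb N$, and the curve is smooth.
- If $\kappa=1$, then $v(m)=1$ forces $v(s-m)=0$. So the elements of weight zero in $S^{\rm gp}$ are $0$ and $(-1,s)$. Hence $S\cong\{0\}\cup(\mathbb Z_{>0}\times\mathbb Z/2)$, and the curve is the node $x^2=y^2$.
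- If $\kappa>1$, then $(-1,s)\notin S$, but all its large multiples lie in $S$. The curve is not seminormal, so it is neither smooth nor nodal.

Since $X$ is $S_2$, part 1 follows.

**Part 2.** Use the projection $\mathrm{pr}_0$ onto degree zero to identify $\omega=\omega_{X/Y}=\mathcal Hom(\mathcal A,\mathcal O_Y)$ with a graded fractional ideal in $\mathcal A\otimes K$. Let $e_m$ generate $\mathcal A_m$ at the generic point of $\Delta$. There the pairing $(a,b)\mapsto\mathrm{pr}_0(e_s^{-1}ab)$ is perfect, so $\omega^{[r]}$ is generated by $e_s^{-r}$.

The $S_2$ sheaf $\omega^{[r]}$ is determined by these codimension-one conditions. Its graded pieces are divisorial sheaves on $Y$, hence invertible. For $r=|M|$, equations (4) and (9) give $\omega^{[r]}=\pi^*\mathcal O_Y(rD)$. This proves the formula for $K_X$.

Suppose that $\omega^{[r]}$ is invertible at a point over $y$. Some homogeneous section, of degree $-\mu$ say, generates it at that point. Since $G$ is transitive on the fibre, the section generates it over a neighbourhood of $y$. Along each $\Delta\ni y$ it differs from $e_s^{-r}$ by a homogeneous unit, so $rs-\mu\in M_0(\varepsilon)$. By (9),
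$$\varphi_\tau(\mu)=rs_\tau\quad\text{whenever }y\in D_\tau.\tag{10}$$

Conversely, suppose that $\mu$ satisfies (10). Along each $\Delta\ni y$ the element $e_{rs-\mu}$ is a unit, so $\omega^{[r]}$ is generated there in degree $-\mu$. A generator at $y$ of the invertible sheaf $(\omega^{[r]})_{-\mu}$ therefore generates $\omega^{[r]}$ in codimension one near $y$. By the $S_2$ property it generates $\omega^{[r]}$ over a neighbourhood of $y$.

The Cartier index is thus the least $r\ge1$ for which (10) has a solution. ∎

**Relation to [AP, Theorem 1.9].** Theorem C(1) gives the Hurwitz divisor criteria of that theorem without the assumption that the cover is standard.

Its criterion for standardness is the case $S=\langle x,y\mid2x=2y\rangle$ of Theorem B. For $t\in\{x,y,2x\}$, the ray is a sum of two of Pardini's rays, and the inertia group is $\mathbb Z/2$ or $(\mathbb Z/2)^2$. For every other $t\neq0$, the pair $(S,t)$ defines a type, so the cover is not standard by uniqueness. In those cases $M_{S,t}$ has a cyclic quotient of order at least 3.
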